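\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\zz}{\mathsf{z}}
\DeclareMathOperator{\dist}{dist}

\title[Light rays in a lumpy universe]{Light rays in a lumpy universe: stability of the geodesic flow, flux conservation and the H\"older exponent $3/4$}
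\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study light rays in a spacetime whose metric is uniformly close to a smooth background, while its derivatives are not. For every $\alpha>3/4$ we prove that the geodesic flow, in Liouville measure, differs from that of the background by at most a constant times the $C^\alpha$ distance between the metrics. No symmetry, randomness or field equation is assumed. As a consequence, Weinberg's flux conservation holds for every family of metrics in the Green--Wald framework: in the limit, most observers measure the redshifts and the mean fluxes of the background. The exponent is optimal, since both conclusions fail for a uniformly convergent sequence that is bounded in $C^{3/4}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cosmological observations are interpreted in a smooth Friedmann metric $g_0$, but the light we receive has travelled in the metric $g$ of a universe full of stars, galaxies and voids. Away from compact objects the two metrics are very close. Their first derivatives need not be close, and their curvatures are entirely different. This matters because a ray, with position $X_t$ and momentum $P_t$, solves
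\begin{equation}\label{eq:ham}
\begin{cases}
\dot X_t=\partial_pH_g(t,X_t,P_t),\\
\dot P_t=-\nabla_xH_g(t,X_t,P_t),
\end{cases}
\end{equation}
where $H_g$ is an algebraic function of $g$ and $p$. Deflection and redshift are thus driven by the first derivatives of $g$, and the stretching of a beam by the second derivatives.

Green and Wald \cite{GW11,GW14}, extending work of Burnett \cite{Bu}, describe this situation by a family of metrics with
\begin{equation}\label{eq:GW}
|g_\lambda-g_0|\le C\lambda,\qquad |\nabla g_\lambda|\le C,\qquad \lambda\to0 .
\end{equation}
Assuming also Einstein's equations and the weak energy condition, they show that the small scales cannot act as dark energy in the equation satisfied by $g_0$. They point out in \cite{GW14} that geodesics, and hence observable quantities, may still differ significantly from those of $g_0$. The relevance of the framework to cosmology has been disputed, see \cite{B+}. A first question is therefore whether the rays of $g_\lambda$ converge to those of $g_0$.

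The second question is older. Zel'dovich \cite{Ze} and Dyer and Roeder \cite{DR} found that clumping of matter changes the apparent distance of a source. Weinberg \cite{We} replied that, since photons are conserved, the \emph{mean flux} of sources at a given redshift must be that of the smooth universe. His argument takes for granted that the surfaces of constant redshift keep their area, and this assumption was challenged by Ellis, Bassett and Dunsby \cite{EBD}.

We answer both questions for every family satisfying \eqref{eq:GW}, and we find the exact H\"older regularity at which the answer changes.

\subsection{Sketch of the main results}
Let $\Phi^g$ be the flow of \eqref{eq:ham} and let $\cK$ be a compact set of initial data. Our main estimate, Theorem \ref{th:main}, is
\begin{equation}\label{eq:intro}
\int_{\cK}\min\Big\{1,\sup_t\dist\big(\Phi^g_tz,\Phi^{g_0}_tz\big)\Big\}\,dz\le C\|g-g_0\|_{C^\alpha},\qquad \alpha>\frac34 .
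\end{equation}
The right-hand side gives no bound on the force in \eqref{eq:ham}. Under \eqref{eq:GW}, the estimate shows that positions, directions and redshifts converge in measure at the rate $\lambda^\kappa$, for every $\kappa<1/4$.

From \eqref{eq:intro} we deduce flux conservation, Theorem \ref{th:flux}. Add the fluxes of all images of a source, and average over the sources in a range of redshifts and a patch of the sky. The result converges to its background value, in $L^1$ with respect to the position of the observer. There is no restriction on caustics or on the number of images.

Theorem \ref{th:ex} shows that these statements cannot be improved in two natural ways. There are metrics, bounded in $C^{3/4}$ and converging uniformly to the Minkowski metric, which blueshift a fixed fraction of the photons by a fixed amount. Moreover, the distances of individual images need not converge, even if the metrics converge in $C^1$.

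\subsection{Literature review}
The earlier work comes from cosmology and from kinetic theory, and we discuss the two in turn.

\subsubsection{Light propagation}
Kibble and Lieu \cite{KL} clarified the difference between averages over sources and over directions, still assuming that areas are unchanged. The most complete treatment we know is by Kaiser and Peacock \cite{KP}. For a statistically homogeneous potential they compute the change of area in second order perturbation theory, and find it to be of the order of the mean square deflection. R\"as\"anen \cite{Ra} shows that the redshift stays close to its background value when the perturbation and its first derivatives are small, and stresses that distances may nevertheless change considerably. Our results use neither an expansion nor a statistical hypothesis, and the first derivatives may be arbitrarily large. For the mathematical work on \eqref{eq:GW}, which is mainly concerned with the limiting field equations, see \cite{HL}.

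\subsubsection{Rough and oscillating forces}
An oscillating force has little effect on most particles because few of them resonate with it. This is the content of the velocity averaging lemmas \cite{GLPS,GG,PS}, which DiPerna and Lions \cite{DL} used to pass to weak limits in Vlasov equations with forces bounded in $L^2$. The Lipschitz bound \eqref{eq:GW} belongs to that regime, and we claim no novelty for this mechanism. The estimate \eqref{eq:intro} is quantitative, and it allows forces with almost a quarter of a derivative less.

The closest technique is that of Champagnat and Jabin \cite{CJ}, who prove well-posedness of Newton's equation for bounded forces in $H^{3/4}$. From them we take the idea of integrating the force along trajectories over short times, on which these are nearly straight. Their exponent refers to the force, whereas ours refers to the metric, so our forces are rougher by one derivative. Truncating the coefficients in frequency and adapting a partition of time to them is familiar from wave equations with rough coefficients \cite{Ta}. For random potentials, the diffusion limit of Kesten and Papanicolaou \cite{KePa} takes place at the scaling of $C^{1/2}$. Our example shows that a suitably organized perturbation is already felt at $C^{3/4}$.

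That example uses trapping in accelerated waves, a mechanism related to Chirikov's accelerator modes \cite{Ch}, together with Rudin--Shapiro signs \cite{Ru} and Eisenhart's lift \cite{Ei}. In the example on distances, the amplitude is normalized so that the effect on trajectories disappears while the stretching stays of order one. Such a normalization was used for polymers in a random flow by Flandoli and Tahraoui \cite{FT}.

\subsubsection*{Structure of the paper}
Section \ref{s:not} fixes the setting and Section \ref{s:res} states the results. Section \ref{s:about} explains the exponent and the difficulties. The central estimate is proved in Section \ref{s:xray}. We apply it to rays and fluxes in Section \ref{s:stab}, and construct the examples in Section \ref{s:ex}.

\section{Notation, definitions and setting}\label{s:not}

\subsection{Metrics and rays}
Let $S$ be a closed manifold of dimension $d\ge3$. Bounded regions of open cosmological models are covered by embedding them in such a manifold. A metric on $[0,T]\times S$ is \emph{admissible} if it is smooth and Lorentzian and the slices $\{t\}\times S$ are spacelike. We can then write
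\[
g=-\mathcal N^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad H_g(t,x,p)=\mathcal N\sqrt{\gamma^{ij}p_ip_j}-\beta^ip_i .
\]
The future directed null geodesics, parametrized by $t$ and with momentum covector $-H_g\,dt+P_t$, are the solutions of \eqref{eq:ham}. We denote by $\Phi^g_{t,s}$ the flow from time $s$ to time $t$ on $T^*S\setminus0$. It preserves the Liouville measure $dz=dx\,dp$ and commutes with dilations of $p$.

H\"older norms are taken in $(t,x)$ with respect to a fixed finite atlas, and $\dist$ is a fixed Riemannian distance on $T^*S$. We write $\hat p=p/|p|$. For a unit vector $\omega$, the distance from $k$ to the line $\R\omega$ is $|k\wedge\omega|$.

\subsection{Redshift, distance and flux}\label{ss:flux}
Here $d=3$ and $\partial_t$ is timelike. Sources and observers move along the lines $x=\mathrm{const}$. We refer to \cite{Pe} for the following standard notions.

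The sky of the observer at $(T,x)$ is the sphere of directions $e$ in $T_x^*S$, with the solid angle $d\Omega_g$ of the observer's rest frame. Each $e$ determines a ray $(X_s,P_s)$, $s\le T$, up to a dilation. Its energy and its redshift are
\[
E_s=\frac{H_g(s,X_s,P_s)}{\sqrt{-g(\partial_t,\partial_t)}},\qquad 1+\zz=\frac{E_s}{E_T}.
\]
Let $J_1,J_2$ be the derivatives of the point $(s,X_s)$ with respect to $e$, in two orthonormal directions of the sky. The area distance and the luminosity distance are given by
\[
D_A^2=\big(\det g(J_i,J_j)\big)^{1/2},\qquad D_L=(1+\zz)^2D_A .
\]
For $s<T$, the distance $D_A$ vanishes exactly at conjugate points, which are isolated on each ray.

An \emph{image} of the source $y\in S$ is a pair $(s,e)$ with $0<s<T$ and $X_s=y$. For a source of unit luminosity, the image has flux $1/(4\pi D_L^2)$. Fix a smooth positive measure $dy$ on $S$. A \emph{selection function} is a continuous function $\psi(s,y,x,e,\zz)$ which vanishes when $\zz$ is outside a compact subset of $(-1,\infty)$. The corresponding \emph{mean flux} at $x$ is
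\begin{equation}\label{eq:flux}
\cF_g[\psi](x)=\int_S\ \sum_{\text{images of }y}\frac{\psi}{4\pi D_L^2}\ dy .
\end{equation}
We check in Section \ref{ss:pfflux} that this is well defined.

\subsection{The model problem}\label{ss:model}
The analysis takes place on $\T^d=(\R/2\pi\Z)^d$, over a time interval $[0,T]$ with $T\le1$. Fix $\alpha\in(3/4,1)$ and $\Lambda\ge2$, and put
\[
\cD=\{\Lambda^{-1}\le|p|\le\Lambda\},\qquad \cD'=\{(2\Lambda)^{-1}\le|p|\le2\Lambda\},\qquad Z=\T^d\times\cD .
\]
We consider $H=H^0+h$, where $H^0$ and $h$ are smooth for $p\ne0$ and positively homogeneous of degree one in $p$. We assume that
\begin{gather}
\partial_p^2H\,\eta\cdot\eta\ge c_0|\eta|^2\qquad\text{for }p\in\cD',\ \eta\perp p,\label{eq:convex}\\
\delta:=\max_{|b|\le d+3}\ \sup_{|p|=1}\|\partial_p^bh(\cdot,\cdot,p)\|_{C^\alpha([0,T]\times\T^d)}\le1.\label{eq:delta}
\end{gather}
Constants $c,C>0$ may depend on $d,\alpha,\Lambda,c_0$ and on bounds for finitely many derivatives of $H^0$. They never depend on $h$ or on $T$.

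Let $z_t=(X_t,P_t)$ be the trajectory of $H$ starting from $z\in Z$. Let $T_z\le T$ be the largest time up to which $P_t$ stays in $\cD$. By Liouville's theorem, for $G\ge0$,
\begin{equation}\label{eq:liou}
\int_{\{z\in Z:\,T_z\ge t\}}G(z_t)\,dz\le\int_ZG(z)\,dz .
\end{equation}

The letters $N,N',M$ denote dyadic integers. Let $h=\sum_Nh_N$ be a Littlewood--Paley decomposition in $x$. The spectrum of $h_N$ lies in the \emph{$N$-th shell}, which is $\{N/4\le|k|\le N\}$ for $N\ge2$ and $\{|k|\le1\}$ for $N=1$. By \eqref{eq:delta} and Bernstein's inequality,
\begin{equation}\label{eq:bern}
|\partial_x^a\partial_p^bh_N|\le C\delta N^{|a|-\alpha}\qquad(p\in\cD',\ |b|\le d+3),
\end{equation}
with $C$ independent of the multi-index $a$. The truncated Hamiltonian $H^M=H^0+\sum_{N\le M}h_N$ is again homogeneous of degree one. For $p\in\cD'$ and $|b|\le3$ it satisfies
\begin{equation}\label{eq:trunc}
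|\partial_p^bH^M|\le C,\qquad|\nabla_x\partial_p^bH^M|\le CM^{1/4},\qquad|\partial_p^b(H-H^M)|\le CM^{-3/4}.
\end{equation}

\section{Main results}\label{s:res}

\begin{theorem}\label{th:main}
Let $d\ge3$ and $3/4<\alpha<1$. Let $g_0$ be admissible and let $\cK\subset T^*S\setminus0$ be compact. There is a constant $C$ such that, for every admissible $g$ and every $s\in[0,T]$,
\begin{equation}\label{eq:main}
\int_\cK\min\Big\{1,\sup_{t\in[0,T]}\dist\big(\Phi^g_{t,s}z,\Phi^{g_0}_{t,s}z\big)\Big\}\,dz\le C\|g-g_0\|_{C^\alpha}.
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{ss:pfmain}.
\end{proof}

\begin{corollary}\label{co:conv}
Let admissible metrics $g_n$ converge uniformly to an admissible metric $g_0$, and let them be bounded in $C^\alpha$ for some $\alpha>3/4$. Then the left-hand side of \eqref{eq:main}, with $g=g_n$, tends to zero. For a family satisfying \eqref{eq:GW} it is $O(\lambda^\kappa)$ for every $\kappa<1/4$.
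\end{corollary}
\begin{proof}
We may assume $\alpha\le1$. Apply Theorem \ref{th:main} with an exponent $\alpha'\in(3/4,\alpha)$, and use the inequality $\|f\|_{C^{\alpha'}}\le C\|f\|_\infty^{1-\alpha'/\alpha}\|f\|_{C^\alpha}^{\alpha'/\alpha}$.
\end{proof}

The next statement is our form of Weinberg's flux conservation.

\begin{theorem}\label{th:flux}
Let $d=3$, let $\partial_t$ be timelike for $g_0$, and let $g_n$ be as in Corollary \ref{co:conv}. For every selection function $\psi$,
\[
\cF_{g_n}[\psi]\longrightarrow\cF_{g_0}[\psi]\qquad\text{in }L^1(S).
\]
\end{theorem}
\begin{proof}
See Section \ref{ss:pfflux}.
\end{proof}

\begin{theorem}\label{th:ex}
Let $T=1$, $S=(\R/100\Z)^3$, and let $g_0$ be the Minkowski metric. Label rays by their data at time $1$. There are $c>0$, a compact set $\cK\subset T^*S\setminus0$, and two sequences of admissible metrics with the following properties.
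\begin{enumerate}
\item[(i)] The first sequence is bounded in $C^{3/4}$ and converges to $g_0$ in $C^{\alpha}$ for all $\alpha<3/4$. For each of its metrics, the rays in a subset of $\cK$ of measure at least $c$ satisfy
\[
E_1\ge(1+c)E_s\qquad\text{for all }s\in[0,1/2].
\]
The conclusions of Corollary \ref{co:conv} and of Theorem \ref{th:flux} both fail for this sequence.
\item[(ii)] The second sequence converges to $g_0$ in $C^{1,\alpha}$ for all $\alpha<1/2$. For each of its metrics, the rays in a subset of $\cK$ of measure at least $c$ satisfy
\[
D_A^2\le(1-c)D_{A,0}^2\qquad\text{for all }s\in[0,1/2],
\]
where $D_{A,0}$ is the area distance of $g_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{s:ex}.
\end{proof}

\begin{remark}
Theorems \ref{th:main} and \ref{th:flux} concern most rays and most observers, and say nothing about a prescribed one. They require uniform closeness of the metrics, which excludes the vicinity of black holes, as in \cite{GW14}. They use no energy condition, and Theorem \ref{th:ex} shows optimality in the same class: we do not claim that the examples satisfy an energy condition.
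\end{remark}

\begin{remark}
For $g=-dt^2+\gamma$ with $\gamma$ independent of $t$, the rays are the unit speed geodesics of $\gamma$. Thus Theorem \ref{th:main} contains the corresponding statement for Riemannian geodesic flows. Timelike geodesics are treated in Section \ref{ss:mass}.
\end{remark}

\section{About the proofs and the main difficulties}\label{s:about}

This section is informal and is not used in the proofs. The force $\nabla_xh_N$ has size $N^{1-\alpha}$. Its integral along a straight segment of length $\ell$ has size $N^{1-\alpha}(\ell/N)^{1/2}$, in mean square over the segments. A path with bounded acceleration is straight to within one wavelength for a time $\ell=N^{-1/2}$. Adding the contributions of $N^{1/2}$ such segments gives $N^{3/4-\alpha}$, which is summable over dyadic $N$ exactly when $\alpha>3/4$. Three things stand between this computation and a proof.

First, the acceleration is not bounded. During a time $N^{-1/2}$, the frequencies below $N$ can bend a ray by many wavelengths. However, they bend neighbouring rays together, so the \emph{relative} motion is almost free (Lemma \ref{le:near}). This makes the contributions of different time intervals almost orthogonal, and an induction on the length recovers the estimate for straight lines (Lemma \ref{le:step}).

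Second, the relative motion is free only while certain integrals of the force and its derivatives remain small, and these are the quantities we want to estimate. We therefore let each ray choose its own partition into good intervals. The integrals grow like the square root of the number of intervals, while that number is bounded linearly by the integrals. The two bounds close (Lemma \ref{le:count}).

Third, the speed of light does not depend on the energy, so $\partial_p^2H$ is degenerate. A wave travelling almost parallel to a ray stays in phase with it for a long time. We decompose according to the angle between the two, and we use that displacements along a ray are much smaller than displacements across it.

\section{Integrals of oscillating functions along the rays}\label{s:xray}

We work in the setting of Section \ref{ss:model}. Fix $\varepsilon\le1/40$ such that $1/\varepsilon$ is a positive integer and $4\varepsilon<\alpha-3/4$. Put
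\[
\tau_N=N^{-1/2-2\varepsilon}.
\]

\subsection{Good intervals}
For $z\in Z$, a closed interval $J\subset[0,T_z]$ and a function $G(t,x,p)$, set
\[
[G]_J=\sup_{s,t\in J}\Big|\int_s^tG(r,z_r)\,dr\Big|,\qquad m_N(J)=\sum_{a\in\mathbb N_0^d}\frac{N^{-|a|}}{a!}\,[\partial_x^a\nabla_xh_N]_J,
\]
\[
\Gamma_N(J)=|J|+\sum_{N'}\min\Big\{1,\frac{N'}N\Big\}\,m_{N'}(J).
\]
The dependence on $z$ is understood.

\begin{definition}
The interval $J\subset[0,T_z]$ is \emph{$N$-good} for $z$ if $\Gamma_N(J)\le\tau_N$.
\end{definition}

Subintervals of good intervals are good. Write $H=H^N+\sum_{N'>N}h_{N'}$ in the equation for $P$ and use \eqref{eq:trunc}. For $s,t$ in an $N$-good interval this gives
\begin{equation}\label{eq:osc}
|P_t-P_s|\le C\tau_NN^{1/4}+\tau_N\le CN^{-1/4-2\varepsilon}.
\end{equation}
The purpose of this section is to prove the following estimate.

\begin{proposition}\label{pr:xray}
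Let $F\in L^2([0,T]\times\T^d)$ have spatial spectrum in the $N$-th shell. There is a function $W\ge0$ on $Z$ with
\[
\|W\|_{L^2(Z)}\le CN^{-1/2+3\varepsilon}\|F\|_{L^2}
\]
such that, for every $z$ and every finite family of non-overlapping intervals $J$ which are $N$-good for $z$,
\[
\sum_J\Big|\int_JF(t,X_t)\,dt\Big|^2\le W(z)^2 .
\]
\end{proposition}

For bounded $N$ we can take $W^2=\int_0^{T_z}|F(t,X_t)|^2dt$, by the Cauchy--Schwarz inequality and \eqref{eq:liou}. In the rest of the section $N$ is therefore larger than a suitable constant.

For an interval $I\subset[0,T]$, let $\cG(I)$ be the set of $z\in Z$ for which $I\subset[0,T_z]$ and $I$ is $N$-good. This set is empty unless $|I|\le\tau_N$. Until Section \ref{ss:sum} we fix such an interval $I$, an angle $\theta\in[N^{-1/4},1]$ and a unit vector $\omega$. We put $\mu=\theta N$ and
\begin{gather*}
\Sigma=\{k\in\Z^d:\ |k|\le N,\ \mu/2\le|k\wedge\omega|\le2\mu\},\\
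\cG=\{z\in\cG(I):\ |\hat P_t-\omega|\le\theta/4\ \text{for all }t\in I\}.
\end{gather*}
We also use the parameters
\[
K=\lceil N^\varepsilon\rceil,\qquad L=K^\varepsilon,\qquad \ell_0=\frac{K^4}{\theta\mu},
\]
and the dyadic integer $M$ with $\mu K^{-3}/2<M\le\mu K^{-3}$. Since $\mu\ge N^{3/4}$, we have $N^{2/3}\le M\le N$. Hence, for $\ell\le\tau_N$,
\begin{equation}\label{eq:par}
\ell\le4N^{-1/2}K^{-2},\qquad\ell M^{1/4}\le4N^{-1/4}K^{-2}\le4\theta K^{-2},\qquad\ell M^{-3/4}\le N^{-1}.
\end{equation}
The right-hand side of \eqref{eq:osc} is at most $C\theta K^{-2}$.

\subsection{Families of curves}
Consider curves $Y_t(w)\in\T^d$, $t\in J$, indexed by the points $w$ of a measure space. The \emph{constant} of this family is the least number $\cA$ such that
\[
\int\Big|\int_JF(t,Y_t(w))\,dt\Big|^2dw\le\cA\,\|F\|^2_{L^2(J\times\T^d)}
\]
for all $F$ with spatial spectrum in $\Sigma$.

Suppose that the curves are the positions of a set of trajectories of a Hamiltonian flow, with Liouville measure, and that the momenta stay in a set $\mathcal P$ during $J$. The Cauchy--Schwarz inequality and Liouville's theorem then give
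\begin{equation}\label{eq:triv}
\cA\le|J|\,|\mathcal P| ,
\end{equation}
and this bound holds without any restriction on the spectrum.

For a $C^1$ curve $\zeta:J\to\R^d$ define
\[
\|\zeta\|_J=\sup_{t\in J}\big(|\zeta_t|_*+|J|\,|\dot\zeta_t|_*\big),\qquad|\zeta|_*=\mu|\zeta|+N|\omega\cdot\zeta| .
\]
This norm does not increase under restriction to a subinterval.

\begin{lemma}\label{le:pert}
Suppose that $\|\zeta(w)\|_J\le C_0$ for all $w$. Then the constant of the family $Y+\zeta$ is at most $C(C_0,d)$ times the constant $\cA$ of the family $Y$.
\end{lemma}
\begin{proof}
Use orthonormal coordinates whose first axis is $\omega$. Put $\mathrm D_1=\partial_1/N$ and $\tilde\zeta_1=N\zeta_1$. For $i\ge2$ put $\mathrm D_i=\partial_i/(2\mu)$ and $\tilde\zeta_i=2\mu\zeta_i$. Each $\mathrm D_i$ is a contraction in $L^2$ on functions with spectrum in $\Sigma$. Since $F(t,\cdot)$ is a trigonometric polynomial,
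\[
F(t,Y_t+\zeta_t)=\sum_a\frac{\tilde\zeta_t^{\,a}}{a!}\,\mathrm D^aF(t,Y_t).
\]
With $J=[t_0,t_1]$ we have the identity
\begin{equation}\label{eq:parts}
\int_{t_0}^{t_1}\phi\,f\,dt=\phi(t_0)\int_{t_0}^{t_1}f\,dt+\int_{t_0}^{t_1}\dot\phi(s)\int_s^{t_1}f\,dt\,ds .
\end{equation}
Apply it to $f=\mathrm D^aF(t,Y_t)$ and $\phi=\tilde\zeta^a$, for which $|\phi|\le(2C_0)^{|a|}$ and $|\dot\phi|\le|a|(2C_0)^{|a|}/|J|$. For every $s$ the function $1_{[s,t_1]}\mathrm D^aF$ has spectrum in $\Sigma$. By Minkowski's inequality, the $L^2(dw)$ norm of $\int_JF(t,Y_t+\zeta_t)dt$ is therefore at most
\[
\sum_a\frac{(1+|a|)(2C_0)^{|a|}}{a!}\,\cA^{1/2}\|F\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Trajectories near a good ray}
For an interval $J$ we denote the left endpoint by $t_J$, and we measure displacements in phase space by
\[
|(\xi,\eta)|_J=\mu|\xi|+\mu|J|\,|\eta| .
\]

\begin{lemma}\label{le:near}
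Let $z\in\cG$, let $J\subset I$ have length $\ell\ge\ell_0$, and let $|(\xi,\eta)|_J\le K^2$. Let $(X',P')$ be the trajectory of $H^M$ which passes through $z_{t_J}+(\xi,\eta)$ at time $t_J$, and put $B=\partial_p^2H(t_J,z_{t_J})$. Then, on $J$,
\[
|P'_t-P_t-\eta|\le\frac1{\mu\ell},\qquad X'_t=X_t+\xi+(t-t_J)B\eta+\zeta_t,\qquad\|\zeta\|_J\le C .
\]
\end{lemma}
\begin{proof}
Put $\xi_t=X'_t-X_t$ and $\eta_t=P'_t-P_t$. We first work on the largest interval $[t_J,t^*]\subset J$ on which $|\eta_t-\eta|\le1/(\mu\ell)$. There
\begin{equation}\label{eq:eta}
|\eta_t|\le\frac{2K^2}{\mu\ell}\le2\theta K^{-2},
\end{equation}
so all the momenta that occur below belong to $\cD'$.

\emph{Step 1: positions.} By \eqref{eq:trunc},
\[
\dot\xi_t=B_t\eta_t+R_t,\qquad B_t=\int_0^1\partial_p^2H^M(t,X_t,P_t+u\eta_t)\,du,\qquad|R_t|\le CM^{1/4}|\xi_t|+CM^{-3/4}.
\]
Gr\"onwall's lemma, \eqref{eq:par} and \eqref{eq:eta} give
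\begin{equation}\label{eq:xi}
\sup|\xi_t|+\ell\sup|\dot\xi_t|\le\frac{CK^2}\mu\le\frac1M,\qquad\ell\,|R_t|\le\frac CN .
\end{equation}

\emph{Step 2: momenta.} Omitting the time variable, we have
\begin{align*}
\dot\eta_t={}&-\big(\nabla_xH^M(X',P')-\nabla_xH^M(X',P)\big)-\big(\nabla_xH^0(X',P)-\nabla_xH^0(X,P)\big)\\
&-\sum_{N'\le M}\sum_{|a|\ge1}\frac{\xi_t^a}{a!}\,\partial_x^a\nabla_xh_{N'}(X,P)+\sum_{N'>M}\nabla_xh_{N'}(X,P).
\end{align*}
The time integral of the first line is bounded by
\[
\frac{C\ell M^{1/4}K^2}{\mu\ell}+\frac{C\ell K^2}{\mu}\le\frac{CN^{-1/4}}{\mu\ell}.
\]
For $\phi=\xi_t^a$, the bound \eqref{eq:xi} yields
\[
|\phi(t_J)|+\int|\dot\phi|\le\Big(|\xi|+\int|\dot\xi_t|\Big)^{|a|}\le M^{-|a|}.
\]
By \eqref{eq:parts}, the time integral of the second line is therefore bounded by
\[
\sum_{N'\le M}\frac{N'}Mm_{N'}(J)+\sum_{N'>M}m_{N'}(J)\le\frac NM\,\Gamma_N(J)\le\frac{2K^3N\tau_N^2}{\mu\ell}\le\frac C{K\mu\ell}.
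\]
Since $N$ is large, we get $|\eta_t-\eta|\le1/(2\mu\ell)$ on $[t_J,t^*]$. Hence this interval is the whole of $J$.

\emph{Step 3: the remainder.} We have $\zeta_{t_J}=0$ and
\[
\dot\zeta_t=B_t\eta_t-B\eta+R_t=(B_t-B)\eta_t+B(\eta_t-\eta)+R_t .
\]
By \eqref{eq:delta}, \eqref{eq:trunc}, \eqref{eq:osc} and \eqref{eq:eta},
\[
|B_t-B|\le C\big(M^{-3/4}+\ell^{3/4}+|P_t-P_{t_J}|+|\eta_t|\big)\le CK^{-2}.
\]
The second expression for $\dot\zeta_t$ now gives $|\dot\zeta_t|\le C/(\mu\ell)$.

Let $e=\hat P_{t_J}$. The Hessian at $p$ of a function homogeneous of degree one annihilates $p$. Thus $Be=0$ and
\[
|B_te|\le C(|P_t-P_{t_J}|+|\eta_t|)\le C\theta K^{-2}.
\]
The first expression for $\dot\zeta_t$ gives $|e\cdot\dot\zeta_t|\le C\theta/(\mu\ell)=C/(N\ell)$. Since $|\omega-e|\le\theta$, the same bound holds for $|\omega\cdot\dot\zeta_t|$. Integrating in time, we obtain $\|\zeta\|_J\le C$.
\end{proof}

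\subsection{Induction on the length}
For $J\subset I$ and $\rho\le K^2$ consider the open set
\[
\cE(J,\rho)=\{z_{t_J}+(\xi,\eta):\ z\in\cG,\ |(\xi,\eta)|_J<\rho\}.
\]
Take the trajectories of $H^M$ which start from $\cE(J,\rho)$ at time $t_J$, with Liouville measure. Let $A(J,\rho)$ be the constant of the family of their positions on $J$.

\begin{lemma}\label{le:step}
Let $J\subset I$ have length $\ell\ge\ell_0$, and divide it into $K$ equal intervals $J_1,\dots,J_K$. If $K\le\rho\le K^2/L$, then
\[
A(J,\rho)\le C\max_jA(J_j,L\rho)+CN^{-1}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: linear models.} Choose $z^i\in\cG$ such that the points $z^i_{t_J}$ form a maximal $\rho$-separated subset of $\{z_{t_J}:z\in\cG\}$ for $|\cdot|_J$. The balls of radius $2\rho$ around these points cover $\cE(J,\rho)$. Let $B^i=\partial_p^2H(t_J,z^i_{t_J})$. Given $F$ with spectrum in $\Sigma$, define for all $(\xi,\eta)\in\R^{2d}$
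\[
u^i_j(\xi,\eta)=\int_{J_j}F\big(t,X^i_t+\xi+(t-t_J)B^i\eta\big)\,dt .
\]
Fix a Schwartz function $\varphi$ on $\R^{2d}$ with $|\varphi|\ge1$ on $\{|\xi|+|\eta|\le2\}$ and with Fourier transform supported in the unit ball. Put $\varphi_\rho(\xi,\eta)=\varphi(\mu\xi/\rho,\mu\ell\eta/\rho)$. By Lemmas \ref{le:near} and \ref{le:pert}, it suffices to prove, for every such $F$, that
\begin{equation}\label{eq:goal}
\sum_i\int_{\R^{2d}}\Big|\sum_j\varphi_\rho u^i_j\Big|^2\le C\Big(\max_jA(J_j,L\rho)+N^{-1}\Big)\|F\|^2_{L^2(J\times\T^d)}.
\end{equation}

\emph{Step 2: orthogonality.} The bounded function $u^i_j$ has spectrum in
\[
\{(k,sB^ik):\ k\in\Sigma,\ t_J+s\in J_j\}.
\]
Multiplication by $\varphi_\rho$ moves the two components by at most $\mu/K$ and $\mu\ell/K$ respectively. Suppose that the spectra of $\varphi_\rho u^i_j$ and $\varphi_\rho u^i_{j'}$ meet. Then there are $k,k'\in\Sigma$ and $s,s'$, with $t_J+s\in J_j$ and $t_J+s'\in J_{j'}$, such that
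\[
|k-k'|\le2\mu/K,\qquad|sB^ik-s'B^ik'|\le2\mu\ell/K .
\]
It follows that $|s-s'|\,|B^ik|\le C\mu\ell/K$. On the other hand, \eqref{eq:convex} and the definitions of $\Sigma$ and $\cG$ give
\[
|B^ik|\ge c_0|k\wedge\hat P^i_{t_J}|\ge c_0(\mu/2-N\theta/4)=c_0\mu/4 .
\]
Hence $|j-j'|\le C$. By Plancherel's theorem, the left-hand side of \eqref{eq:goal} is at most
\[
C\sum_j\sum_i\int_{\R^{2d}}|\varphi_\rho u^i_j|^2 .
\]
We split these integrals at $|(\xi,\eta)|_J=c_1L\rho$, where $c_1$ is a small constant.

\emph{Step 3: the inner part.} Let $|(\xi,\eta)|_J\le c_1L\rho$, and consider the trajectory of $H^M$ through $z^i_{t_J}+(\xi,\eta)$. By Lemma \ref{le:near}, its $|\cdot|_{J_j}$-distance from the ray $z^i$ at time $t_{J_j}$ is at most $Cc_1L\rho+C<L\rho$. So at that time it lies in $\cE(J_j,L\rho)$.

Give the index $(i,\xi,\eta)$ the measure $|\varphi_\rho|^2d\xi\,d\eta$. The centres are $\rho$-separated and $\varphi$ decays rapidly, so the image of this measure in phase space is at most $C$ times the Liouville measure. This remains true after transport by the flow of $H^M$. These trajectories therefore form a family with constant at most $CA(J_j,L\rho)$ on $J_j$. By Lemmas \ref{le:near} and \ref{le:pert}, the same holds for their linear models. Thus
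\[
\sum_i\int_{|(\xi,\eta)|_J\le c_1L\rho}|\varphi_\rho u^i_j|^2\le CA(J_j,L\rho)\|F\|^2_{L^2(J_j\times\T^d)}.
\]

\emph{Step 4: the outer part.} Bernstein's inequality gives $|u^i_j|^2\le CN^d\|F\|^2_{L^2(J_j\times\T^d)}$. The balls of radius $\rho/2$ around the centres are disjoint and lie in $\T^d\times\cD'$, so their total volume is bounded. Hence, for every $r$,
\[
\sum_i\int_{|(\xi,\eta)|_J>c_1L\rho}|\varphi_\rho|^2\le C_rL^{-r}.
\]
Since $L\ge N^{\varepsilon^2}$, the choice $r=(d+1)/\varepsilon^2$ bounds the outer part by $CN^{-1}\|F\|^2_{L^2(J_j\times\T^d)}$. Summing both parts over $j$ proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{le:sector}
The family of rays $(X_t(z))_{t\in I}$, $z\in\cG$, has constant at most $CK^4/N$.
\end{lemma}
\begin{proof}
Let $\mathcal P=\{p\in\cD':|\hat p-\omega|\le\theta\}$. Since $d\ge3$,
\[
\ell_0|\mathcal P|\le C\ell_0\theta^{d-1}=CK^4\theta^{d-3}/N\le CK^4/N .
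\]
If $|I|<\ell_0$, the claim follows from \eqref{eq:triv}.

Otherwise, apply Lemma \ref{le:near} with $\xi=\eta=0$, and then Lemma \ref{le:pert}. Since $z\mapsto z_{t_I}$ preserves the measure, the constant in question is at most $CA(I,K)$. Now apply Lemma \ref{le:step} repeatedly, until the intervals have length in $[\ell_0/K,\ell_0)$. Because $|I|/\ell_0<N\le K^{1/\varepsilon}$, this takes at most $1/\varepsilon$ steps. The radius therefore never exceeds $KL^{1/\varepsilon}=K^2$, and the accumulated factor is bounded. We obtain
\[
A(I,K)\le C\max_JA(J,K^2)+CN^{-1},
\]
where $J$ runs over the final intervals.

On such an interval, the momentum of a point of $\cE(J,K^2)$ is within $K^2/(\mu|J|)\le\theta/K$ of the momentum of a ray in $\cG$. Under the flow of $H^M$ it changes by at most $C\theta K^{-2}$ during $J$, by \eqref{eq:trunc} and \eqref{eq:par}. So it stays in $\mathcal P$, and \eqref{eq:triv} gives $A(J,K^2)\le\ell_0|\mathcal P|$.
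\end{proof}

\subsection{Proof of Proposition \ref{pr:xray}}\label{ss:sum}
\emph{Step 1: sum over directions.} We claim that, for every interval $I$,
\begin{equation}\label{eq:fixed}
\int_{\cG(I)}\Big|\int_IF(t,X_t)\,dt\Big|^2dz\le CN^{-1+5\varepsilon}\|F\|^2_{L^2(I\times\T^d)}.
\end{equation}
Let $\theta$ run over $1,\frac12,\dots,\theta_*$, where $N^{-1/4}\le\theta_*<2N^{-1/4}$. For each $\theta$ fix a maximal $\theta/8$-separated subset of the unit sphere. For $z\in\cG(I)$ choose, measurably, a point $\omega_\theta(z)$ of this set within $\theta/8$ of $\hat P_{t_I}$. Consider the cylinders
\[
\mathcal C_\theta(z)=\{k:\ |k|\le N,\ |k\wedge\omega_\theta(z)|\le\theta N\}.
\]
Since $|\omega_\theta-\omega_{\theta/2}|\le3\theta/16$, they are nested, and $\mathcal C_1$ contains the spectrum of $F$. So $F$ is the sum of its Fourier projections onto $\mathcal C_{\theta_*}$ and onto the sets $\mathcal C_\theta\setminus\mathcal C_{\theta/2}$, $\theta>\theta_*$. There are at most $C\log N$ terms.

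Fix $\theta>\theta_*$ and partition $\cG(I)$ according to the value of the pair $(\omega_\theta,\omega_{\theta/2})$. On one class take $\omega=\omega_{\theta/2}$. Then $\mathcal C_\theta\setminus\mathcal C_{\theta/2}$ is a fixed subset of $\Sigma$, and the class is contained in $\cG$ by \eqref{eq:osc}. Thus Lemma \ref{le:sector} applies to the corresponding projection of $F$.

A frequency with $|k|\ge N/4$ lies in the cylinder $\mathcal C_\theta$ for a bounded number of values of $\omega_\theta$. Each of these values occurs with a bounded number of values of $\omega_{\theta/2}$. Summing over the classes, we see that the term with index $\theta$ has squared $L^2(\cG(I))$ norm at most $CK^4N^{-1}\|F\|^2_{L^2(I\times\T^d)}$.

For the projection onto $\mathcal C_{\theta_*}$ we partition according to $\omega_{\theta_*}$ and use \eqref{eq:triv} instead. This gives the factor $C\tau_N\theta_*^{d-1}\le C/N$. Adding all the terms proves \eqref{eq:fixed}.

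\emph{Step 2: sum over intervals.} Let $\mathcal I$ be the set of dyadic intervals contained in $[0,T]$ and of length at least $1/N$. Every interval $J\subset[0,T]$ is a non-overlapping union of at most $C\log N$ members of $\mathcal I$ and at most two intervals of length at most $1/N$. If $J$ is good, so are all these pieces. By the Cauchy--Schwarz inequality we may therefore take
\[
W(z)^2=C\log N\,\Big(\sum_{I\in\mathcal I}1_{\cG(I)}(z)\Big|\int_IF(t,X_t)\,dt\Big|^2+\frac1N\int_0^{T_z}|F(t,X_t)|^2dt\Big).
\]
By \eqref{eq:fixed} and \eqref{eq:liou}, we have $\|W\|_{L^2}^2\le C(\log N)^2N^{-1+5\varepsilon}\|F\|^2_{L^2}$. This completes the proof. \qed

\section{Stability of the flow and conservation of the flux}\label{s:stab}

\subsection{The number of good intervals}
We remain in the model problem. Since $h$ is smooth, $\Gamma_N(J)\le C_h|J|$, with a constant $C_h$ that depends on $h$ but not on $N$ or $z$. Moreover $\Gamma_N(J)$ is continuous and strictly increasing in the right endpoint of $J$. We can thus divide $[0,T_z]$, from left to right, into $\nu_N(z)\ge1$ intervals which are $N$-good, with $\Gamma_N=\tau_N$ on all of them except possibly the last. The function $\nu_N$ is measurable and
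\begin{equation}\label{eq:apriori}
\nu_N\le1+C_h/\tau_N .
\end{equation}
Our aim is to remove the dependence on $h$ from this bound, on average over $z$.

\begin{lemma}\label{le:sum}
There are functions $W_N\ge0$ with $\|W_N\|_{L^2(Z)}\le C\delta N^{1/2-\alpha+3\varepsilon}$ such that, for every $z$ and any $n$ non-overlapping intervals $J_1,\dots,J_n\subset[0,T_z]$,
\[
\sum_{i=1}^nm_N(J_i)\le\big(n+\nu_N(z)\big)^{1/2}W_N(z)+C\delta N^{3/4-\alpha}.
\]
\end{lemma}
\begin{proof}
Let $G_a=N^{-|a|}\partial_x^a\nabla_xh_N$. Multiply it by a cutoff in $p$ which equals $1$ on $\cD$ and is supported in the interior of $\cD'$, and expand in a Fourier series in $p$. By \eqref{eq:bern}, for $p\in\cD$,
\[
G_a=\sum_{j\in\Z^d}F_{a,j}(t,x)e^{ij\cdot p/\Lambda},\qquad\|F_{a,j}\|_\infty\le C\delta N^{1-\alpha}(1+|j|)^{-d-1}.
\]
Each $F_{a,j}$ has spectrum in the $N$-th shell. Let $W_{a,j}$ be the function given by Proposition \ref{pr:xray}, applied to the components of $F_{a,j}$.

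On an $N$-good interval $J$ we replace $P_t$ by $P_{t_J}$. By \eqref{eq:bern} and \eqref{eq:osc},
\[
\Big|\int_JG_a(t,z_t)\,dt\Big|\le\sum_j\Big|\int_JF_{a,j}(t,X_t)\,dt\Big|+C\delta N^{3/4-\alpha}|J| .
\]
In each $J_i$ choose a subinterval on which the supremum $[G_a]_{J_i}$ is attained. Cut these subintervals at the points of the partition defining $\nu_N$. This produces at most $n+\nu_N$ non-overlapping $N$-good intervals, so the Cauchy--Schwarz inequality gives
\[
\sum_i[G_a]_{J_i}\le(n+\nu_N)^{1/2}\sum_jW_{a,j}+C\delta N^{3/4-\alpha}.
\]
The lemma follows with $W_N=\sum_{a,j}W_{a,j}/a!$.
\end{proof}

\begin{lemma}\label{le:count}
For all $N$ we have $\int_Z\nu_N\,dz\le CN^{1/2+2\varepsilon}$.
\end{lemma}
\begin{proof}
Let $\Theta=\sup_N\tau_N\int_Z\nu_N\,dz$, which is finite by \eqref{eq:apriori}. Add up $\Gamma_N$ over the $\nu_N$ intervals of the partition, and apply Lemma \ref{le:sum} at each frequency $N'$. We find
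\[
\tau_N(\nu_N-1)\le1+C\delta+\sum_{N'}\min\Big\{1,\frac{N'}N\Big\}(\nu_N+\nu_{N'})^{1/2}W_{N'} .
\]
We have $\int_Z(\nu_N+\nu_{N'})\le2\Theta\max\{N,N'\}^{1/2+2\varepsilon}$, and
\[
\min\{1,N'/N\}\max\{N,N'\}^{1/4+\varepsilon}\le(N')^{1/4+\varepsilon}.
\]
Integrating over $Z$ and using the Cauchy--Schwarz inequality, we get
\[
\Theta\le C+C\delta\,\Theta^{1/2}\sum_{N'}(N')^{3/4-\alpha+4\varepsilon}\le C+C\Theta^{1/2}.
\]
Hence $\Theta\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:pfmain}
\emph{Step 1: the model problem.} Put $\Xi(z)=\sum_Nm_N([0,T_z])$. Lemma \ref{le:sum} with $n=1$ and Lemma \ref{le:count} give
\[
\int_Z\Xi\,dz\le C\delta\sum_NN^{3/4-\alpha+4\varepsilon}\le C\delta .
\]
Let $z^0_t$ be the trajectory of $H^0$ starting from $z$. Given a compact set $\cK$ of initial data with $p\neq0$, choose $\Lambda$ so that the momenta of these trajectories stay in $\{2/\Lambda\le|p|\le\Lambda/2\}$. For $t\le T_z$ we have
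\[
|\partial_ph(t,z_t)|\le C\delta,\qquad\Big|\int_0^t\nabla_xh(r,z_r)\,dr\Big|\le\Xi(z).
\]
The vector field of $H^0$ is Lipschitz on $Z$. Gr\"onwall's lemma therefore gives $|z_t-z_t^0|\le C(\delta+\Xi(z))$ for $t\le T_z$. If this bound is less than $1/\Lambda$, the momentum does not reach the boundary of $\cD$, so $T_z=T$. In all cases $\min\{1,\sup_{t\le T}|z_t-z^0_t|\}\le C(\delta+\Xi(z))$, and hence
\begin{equation}\label{eq:model}
\int_\cK\min\Big\{1,\sup_{t\le T}|z_t-z_t^0|\Big\}dz\le C\delta .
\end{equation}

\emph{Step 2: short times on $S$.} The left-hand side of \eqref{eq:main} is bounded, so we may assume that $\delta_g=\|g-g_0\|_{C^\alpha}$ is small. Cover $S$ by finitely many open sets $U$, each compactly contained in a chart which we identify with a ball of $\T^d$. For each $U$ take a cutoff $0\le\chi\le1$, supported in the chart and equal to $1$ near $\overline U$. Define on the torus
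\[
H^0=\chi H_{g_0}+(1-\chi)|p|,\qquad h=\chi\,(H_g-H_{g_0}).
\]
Then \eqref{eq:convex} holds uniformly, because $H^0+h$ is a convex combination of $H_g$ and $|p|$. Since $H_g$ is a smooth function of $g(t,x)$ and $p$, we also have \eqref{eq:delta} with $\delta\le C\delta_g$.

The speeds of the rays are uniformly bounded. So there is $T_0\in(0,1]$ such that rays of $g$ and of $g_0$ starting in $U$ remain in the interior of $\{\chi=1\}$ for a time $T_0$. Thus \eqref{eq:model} proves the required estimate, forward in time and for every compact $\cK$, on every interval of length at most $T_0$.

\emph{Step 3: long times.} Suppose that the estimate holds on $[s,s']$ and on $[s',s'']$, for all compact sets. Let $\cK'\subset T^*S\setminus0$ be a compact neighbourhood of $\Phi^{g_0}_{s',s}\cK$. The set of $z\in\cK$ for which $w=\Phi^g_{s',s}z$ is not in $\cK'$ has measure at most $C\delta_g$. For the other $z$, and for $t\in[s',s'']$,
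\[
\dist(\Phi^g_{t,s}z,\Phi^{g_0}_{t,s}z)\le\dist(\Phi^g_{t,s'}w,\Phi^{g_0}_{t,s'}w)+C\dist(w,\Phi^{g_0}_{s',s}z).
\]
Since $z\mapsto w$ preserves the measure, the estimate holds on $[s,s'']$. A bounded number of such steps covers $[s,T]$. The interval $[0,s]$ is treated in the same way, after reversing the signs of $t$ and $p$. \qed

\subsection{Proof of Theorem \ref{th:flux}}\label{ss:pfflux}
Let $g$ be admissible with $\partial_t$ timelike, and write its volume form as $v_g\,dt\,dy$. Fix the observer $x$. The vector $U=\partial_t+\dot X_s$ is null, and it is orthogonal to the vectors $J_1,J_2$ of Section \ref{ss:flux}, which are tangent to the light cone. The Gram determinant of $(\partial_t,U,J_1,J_2)$ is therefore $-g(\partial_t,U)^2D_A^4$. It follows that the map $(s,e)\mapsto X_s$ has Jacobian
\[
\frac{|g(\partial_t,U)|}{v_g}\,D_A^2
\]
with respect to $ds\,d\Omega_g$ and $dy$.

This Jacobian vanishes only on a null set, since conjugate points are isolated on each ray. By Sard's theorem, almost every source has only images with $D_A\ne0$. The area formula now shows that \eqref{eq:flux} is well defined and that
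\begin{equation}\label{eq:area}
\cF_g[\psi](x)=\frac1{4\pi}\int_0^T\!\!\int\frac{\psi(s,X_s,x,e,\zz)}{(1+\zz)^4}\,\frac{|g(\partial_t,U)|}{v_g}\,d\Omega_g(e)\,ds .
\end{equation}
The distance has cancelled out of this formula.

Write $d\Omega_g$ as a density times a fixed measure on the sky. The integrand in \eqref{eq:area} is then a continuous function of the two endpoints of the ray in phase space and of the values $g(s,X_s)$ and $g(T,x)$. For $g=g_n$ with $n$ large it is uniformly bounded, because $\psi$ has compact support in $\zz$. By Corollary \ref{co:conv}, applied from time $T$, and by homogeneity in $p$, it converges in measure with respect to $(s,x,e)$. Dominated convergence completes the proof. \qed

\subsection{About massive particles}\label{ss:mass}
Timelike geodesics of unit mass are the trajectories of the Hamiltonian $\mathcal N\sqrt{1+\gamma^{ij}p_ip_j}-\beta^ip_i$.

\begin{corollary}
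The estimate \eqref{eq:main} also holds for this flow, for every $d\ge2$ and every compact $\cK\subset T^*S$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{th:main} to the metrics $g+dy^2$ and $g_0+dy^2$ on $[0,T]\times S\times\T^1$. The momentum $p_y=m>0$ is conserved, and the projection of a ray to $T^*S$ is $(X_t,mP_t)$, where $(X,P)$ is a trajectory of unit mass. Integrate over $y\in\T^1$ and $m\in[1,2]$.
\end{proof}

\section{Optimality of the exponent and the behaviour of distances}\label{s:ex}

This section proves Theorem \ref{th:ex}. Its notation is independent of that of the model problem.

\subsection{Trapping in a perturbed pendulum}
We use Moser's invariant curve theorem \cite{Mo} in the following form. Let a closed annulus in the plane be foliated by invariant circles of an analytic area preserving map, and let the rotation number have nonzero derivative across the circles. Then every smooth area preserving diffeomorphism of the plane which is sufficiently close to this map on the annulus, in $C^r$ for a fixed large $r$, has an invariant circle going round the annulus.

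\begin{lemma}\label{le:kam}
Let $a\in\{0,1/2\}$, $Q_a=-\arcsin a$ and $\epsilon>0$. There is a disc $\Delta$ centred at $(Q_a,0)$ such that the following holds for all large $R$. Let $\Psi:\R\to\mathbb C$ be smooth and $1$-periodic, with $\|\Psi\|_{L^2(0,1)}\le2/R$. Then every trajectory of
\begin{equation}\label{eq:pend}
\tfrac12\big(P-\operatorname{Im}(e^{iQ}\Psi(\sigma))\big)^2+aQ-\cos Q
\end{equation}
which starts in $\Delta$ at $\sigma=0$ stays within $\epsilon$ of $(Q_a,0)$ for all $\sigma\in\R$.
\end{lemma}
\begin{proof}
For $\Psi=0$, the point $(Q_a,0)$ is a centre. The period of the surrounding orbits is an analytic function of the energy, and it tends to infinity at the separatrix. Its derivative therefore has only isolated zeros. Choose an annulus of periodic orbits, within $\epsilon/2$ of the centre, on which this derivative does not vanish. Let $\Delta$ be a disc in the hole of the annulus.

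On bounded sets, the perturbation of the vector field has $C^r$ norm at most $C_r(|\Psi|+|\Psi|^2)$. The integral of this bound over a period is $O(1/R)$. The time-one map of \eqref{eq:pend} is thus $O(1/R)$-close in $C^r$ to the unperturbed one, uniformly in $\Psi$. By Moser's theorem it has an invariant circle round the annulus. The region inside that circle is invariant and contains $\Delta$. Gr\"onwall's lemma takes care of the times between consecutive integers.
\end{proof}

\subsection{The potentials}
The Rudin--Shapiro signs $r_j=\pm1$ satisfy
\[
\Big|\sum_{j=0}^{M-1}r_je^{ij\sigma}\Big|\le5\sqrt M
\]
for all $M$ and $\sigma$, see \cite{Ru}. Let $N$ be a large integer. We take
\[
(a,\omega)=(1/2,\sqrt N)\ \text{ for (i)},\qquad(a,\omega)=(0,1)\ \text{ for (ii)}.
\]
Fix a small $\epsilon$, and then a large $R\in2\pi\mathbb N$ as in Lemma \ref{le:kam}. With $M=\lfloor N/(R\omega)\rfloor$, define
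\[
V(u,y)=-\frac{\omega^2}{N^2}\sum_{j=0}^{M-1}r_j\cos(q-Rj\sigma),\qquad\sigma=\omega u,\qquad q=Ny-\frac{a\sigma^2}2 .
\]
The Rudin--Shapiro bound and Bernstein's inequality give, for bounded $u$,
\begin{equation}\label{eq:V}
|\nabla^rV|\le C(\omega/N)^{3/2}N^r,\qquad r=0,1,2.
\end{equation}
In case (i), $V$ is therefore bounded in $C^{3/4}$ and tends to zero in $C^\alpha$ for $\alpha<3/4$. In case (ii), it tends to zero in $C^{1,\alpha}$ for $\alpha<1/2$.

In the variables $(\sigma,q)$, Newton's equation
\begin{equation}\label{eq:newton}
\frac{d^2y}{du^2}=-\partial_yV(u,y)
\end{equation}
becomes $q''=-a-\sum_lr_l\sin(q-Rl\sigma)$. Fix integers $0\le j<M$ and $0\le n<N$, and write $r_j=e^{i\phi_j}$ with $\phi_j\in\{0,\pi\}$. Put
\[
Q=q-Rj\sigma+\phi_j-2\pi n,\qquad\Psi_j(\sigma)=\sum_{l\ne j}\frac{r_jr_l\,e^{-iR(l-j)\sigma}}{-iR(l-j)} .
\]
Then $Q''=-a-\sin Q-\operatorname{Im}(e^{iQ}\Psi_j')$. With $P=Q'+\operatorname{Im}(e^{iQ}\Psi_j)$, this is the Hamiltonian system \eqref{eq:pend}. The function $\Psi_j$ is $1$-periodic and satisfies
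\[
\|\Psi_j\|^2_{L^2(0,1)}\le\frac{\pi^2}{3R^2},\qquad\|\Psi_j\|_\infty\le C\log N .
\]

Call a solution of \eqref{eq:newton} \emph{trapped} if, for some pair $(j,n)$, the point $(Q,P)$ lies in $\Delta$ at $u=0$. By Lemma \ref{le:kam}, $Q$ then stays within $\epsilon$ of $Q_a$ for all times. In particular, a trapped solution determines its pair $(j,n)$. Its velocity $v_1=dy/du$ satisfies
\begin{equation}\label{eq:vel}
v_1=au+\frac{Rj\omega}N+o(1),\qquad0\le\frac{Rj\omega}N\le1,
\end{equation}
uniformly as $N\to\infty$. Its position at $u=0$ lies in $[-1,7]$.

At fixed $u$ we have $dy\,dv_1=\omega N^{-2}dQ\,dP$, and the flow of \eqref{eq:newton} preserves area. So, at every $u$, the trapped solutions occupy a subset of the $(y,v_1)$-plane of area
\begin{equation}\label{eq:trapped}
NM\,\omega N^{-2}|\Delta|\ge\frac{|\Delta|}{2R}.
\end{equation}

\subsection{Proof of Theorem \ref{th:ex}}
\emph{Step 1: the metrics.} Let $u=(t+x_3)/\sqrt2$ and $w=(x_3-t)/\sqrt2$, so that $g_0=2\,du\,dw+dx_1^2+dx_2^2$. Let $\chi(x)$ be a cutoff which equals $1$ for $|x|\le20$ and vanishes for $|x|\ge30$. Put
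\[
g=g_0-2\chi(x)V(u,x_1)\,du^2 .
\]
By \eqref{eq:V}, these metrics are admissible for large $N$ and have the stated regularity and convergence.

Where $\chi=1$, the inverse metric is $2p_up_w+2Vp_w^2+p_1^2+p_2^2$. Along a ray with $p_w>0$, the momenta $p_w$ and $p_2$ are constant. Moreover $v=(p_1,p_2)/p_w$ equals $d(x_1,x_2)/du$, and $y=x_1$ solves \eqref{eq:newton}. The null condition gives
\begin{equation}\label{eq:null}
H_g=\frac{p_w}{\sqrt2}\Big(1+\frac{|v|^2}2+V\Big),\quad p_3=\frac{p_w}{\sqrt2}\Big(1-\frac{|v|^2}2-V\Big),\quad\frac{dt}{du}=\frac1{\sqrt2}\Big(1+\frac{|v|^2}2-V\Big).
\end{equation}

Consider the rays whose data at $t=1$ satisfy
\[
2\le x_3\le3,\qquad|x_2|\le1,\qquad|v_2|\le1,\qquad1\le p_w\le2,
\]
and for which $(x_1,v_1)$ is the state of a trapped solution at $u_0=(1+x_3)/\sqrt2$. These data lie in a fixed compact set $\cK$. At fixed $x$, the map $(p_w,v)\mapsto p$ converges in $C^1$ to a diffeomorphism independent of $N$. By \eqref{eq:trapped} and Fubini's theorem, the data therefore form a set of measure at least $c$.

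For $t\in[0,1]$ these rays stay in the region where $|x|<20$ and $0\le u\le4$. By \eqref{eq:vel} and \eqref{eq:null}, at any time $s\le1/2$,
\begin{equation}\label{eq:du}
c_2\le u_0-u\le4,
\end{equation}
where $c_2>0$ is an absolute constant.

\emph{Step 2: proof of (i).} By \eqref{eq:vel} and \eqref{eq:du}, we have $v_1\ge-o(1)$, and $v_1$ increases by at least $c_2/2-o(1)$ between the times $s$ and $1$. Now $p_w$ and $v_2$ are constant, $V\to0$, and $g(\partial_t,\partial_t)\to-1$. The formula for $H_g$ in \eqref{eq:null} thus gives
\[
1+c\le E_1/E_s\le C .
\]
In the Minkowski metric the momentum is constant, so the conclusion of Corollary \ref{co:conv} fails.

The redshifts of these rays lie in a fixed compact subset of $(-1,0)$. Take a selection function $\psi=\psi(\zz)\ge0$ which equals $1$ on that set and vanishes at $0$. Then $\cF_{g_0}[\psi]=0$, whereas \eqref{eq:area} shows that $\int_S\cF_g[\psi]\,dx$ is bounded away from zero. So the conclusion of Theorem \ref{th:flux} fails too.

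\emph{Step 3: proof of (ii).} Vary the value $v^0$ of $v$ at the observer. We may differentiate the ray at fixed $u$ instead of fixed $t$. Indeed, this adds multiples of the null tangent to $J_1,J_2$, which leaves their Gram matrix unchanged. On vectors with no $u$-component the metric is $dx_1^2+dx_2^2$. Hence
\[
D_A^2=\Big|\frac{\partial x_1}{\partial v^0_1}\Big|\,|u-u_0|\,\frac{dv^0}{d\Omega_g},\qquad\frac{\partial x_1}{\partial v_1^0}=\frac{\partial Q(u)}{\partial P(u_0)},
\]
where the last derivative is taken at fixed $Q(u_0)$.

Along a trapped solution, the coefficients of the linearization of \eqref{eq:pend} differ from those of the harmonic oscillator by $O(\epsilon+1/R)$ in $L^1(0,4)$. Therefore
\[
\frac{\partial x_1}{\partial v^0_1}=\sin(u-u_0)+O(\epsilon+1/R).
\]
In the Minkowski metric the same derivative is $u-u_0$. The factor $dv^0/d\Omega_g$ converges to its Minkowskian value. So does the value of $u$ at time $s$, by \eqref{eq:vel} and \eqref{eq:null}. We conclude that
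\[
\frac{D_A^2}{D_{A,0}^2}=\frac{|\sin(u-u_0)|}{|u-u_0|}+O(\epsilon+1/R)+o(1).
\]
By \eqref{eq:du}, the right-hand side is at most $1-c$ once $\epsilon$ is small and $R$ and $N$ are large. \qed

\begin{thebibliography}{99}

\bibitem{B+} T. Buchert et al., Is there proof that backreaction of inhomogeneities is irrelevant in cosmology?, \emph{Class. Quantum Grav.} 32 (2015), 215021.

\bibitem{Bu} G. A. Burnett, The high-frequency limit in general relativity, \emph{J. Math. Phys.} 30 (1989), 90--96.

\bibitem{CJ} N. Champagnat and P.-E. Jabin, Well posedness in any dimension for Hamiltonian flows with non BV force terms, \emph{Comm. Partial Differential Equations} 35 (2010), 786--816.

\bibitem{Ch} B. V. Chirikov, A universal instability of many-dimensional oscillator systems, \emph{Phys. Rep.} 52 (1979), 263--379.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Global weak solutions of Vlasov--Maxwell systems, \emph{Comm. Pure Appl. Math.} 42 (1989), 729--757.

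\bibitem{DR} C. C. Dyer and R. C. Roeder, The distance-redshift relation for universes with no intergalactic medium, \emph{Astrophys. J.} 174 (1972), L115--L117.

\bibitem{Ei} L. P. Eisenhart, Dynamical trajectories and geodesics, \emph{Ann. of Math.} 30 (1928/29), 591--606.

\bibitem{EBD} G. F. R. Ellis, B. A. Bassett and P. K. S. Dunsby, Lensing and caustic effects on cosmological distances, \emph{Class. Quantum Grav.} 15 (1998), 2345--2361.

\bibitem{FT} F. Flandoli and Y. Tahraoui, Stretching of polymers and turbulence: Fokker Planck equation, special stochastic scaling limit and stationary law, arXiv preprint, 2024.

\bibitem{GG} P. G\'erard and F. Golse, Averaging regularity results for PDEs under transversality assumptions, \emph{Comm. Pure Appl. Math.} 45 (1992), 1--26.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.

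\bibitem{GW11} S. R. Green and R. M. Wald, New framework for analyzing the effects of small scale inhomogeneities in cosmology, \emph{Phys. Rev. D} 83 (2011), 084020.

\bibitem{GW14} S. R. Green and R. M. Wald, How well is our universe described by an FLRW model?, \emph{Class. Quantum Grav.} 31 (2014), 234003; arXiv:1407.8084.

\bibitem{HL} C. Huneau and J. Luk, High-frequency solutions to the Einstein equations, \emph{Class. Quantum Grav.} 41 (2024), 143002.

\bibitem{KP} N. Kaiser and J. A. Peacock, On the bias of the distance-redshift relation from gravitational lensing, \emph{Mon. Not. R. Astron. Soc.} 455 (2016), 4518--4547; arXiv:1503.08506.

\bibitem{KePa} H. Kesten and G. C. Papanicolaou, A limit theorem for stochastic acceleration, \emph{Comm. Math. Phys.} 78 (1980), 19--63.

\bibitem{KL} T. W. B. Kibble and R. Lieu, Average magnification effect of clumping of matter, \emph{Astrophys. J.} 632 (2005), 718--726.

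\bibitem{Mo} J. Moser, On invariant curves of area-preserving mappings of an annulus, \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.

\bibitem{Pe} V. Perlick, Gravitational lensing from a spacetime perspective, \emph{Living Rev. Relativ.} 7 (2004), 9.

\bibitem{PS} B. Perthame and P. E. Souganidis, A limiting case for velocity averaging, \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998), 591--598.

\bibitem{Ra} S. R\"as\"anen, Light propagation and the average expansion rate in near-FRW universes, \emph{Phys. Rev. D} 85 (2012), 083528; arXiv:1107.1176.

\bibitem{Ru} W. Rudin, Some theorems on Fourier coefficients, \emph{Proc. Amer. Math. Soc.} 10 (1959), 855--859.

\bibitem{Ta} D. Tataru, Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III, \emph{J. Amer. Math. Soc.} 15 (2002), 419--442.

\bibitem{We} S. Weinberg, Apparent luminosities in a locally inhomogeneous universe, \emph{Astrophys. J.} 208 (1976), L1--L3.

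\bibitem{Ze} Ya. B. Zel'dovich, Observations in a universe homogeneous in the mean, \emph{Soviet Astron.} 8 (1964), 13--16.

\end{thebibliography}

\end{document}
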